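# Poincaré maps of oscillators that switch between wells and their reduction to circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilenberger and Schmidt formally reduced the Poincaré map of a slowly driven, weakly damped single-well oscillator $\ddot x+2r\dot x+V_x(x,\Omega t)=0$ to
$$\varphi_{n+1}=\alpha+\beta\cos\varphi_n .$$
They left open the case in which the particle switches between wells. We prove that the reduction holds, with all derivatives, when a well disappears in a generic fold and the particle drops into a single new well. For a symmetric cycle $\beta=K\,\Omega^{-7/10}e^{-\pi r/\Omega}$. The exponent is the same for all potentials, and $K$ is explicit in terms of one universal, nonzero constant of the first Painlevé equation. For the double-well Duffing oscillator, at every amplitude above the static switching value, we obtain the asymptotically exact curve on which the hysteresis cycle ceases to be unique. For every sufficiently small friction we also obtain a positive-measure set of frequencies with a global strange attractor. The tools are averaging in complex time, a return map near a cusp separatrix, and the tritronquée solution as reference motion.

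## 1. Introduction

The bifurcation diagrams of driven oscillators
$$\ddot x+2r\dot x+V_x(x,s)=0,\qquad s=\Omega t, \tag{1.1}$$
contain long sequences of nearly identical tongues when $r$ and $\Omega$ are small. Eilenberger and Schmidt [1] explained this by a formal reduction of the Poincaré map to
$$\varphi_{n+1}=\alpha+\beta\cos\varphi_n . \tag{1.2}$$
Their potentials have one well, whose stiffness touches zero at isolated times. In a generic family, however, a minimum loses its stiffness by merging with a maximum, and the particle then leaves for another well. The last section of [1] poses this case as a problem and doubts that an analysis of the same kind can handle it.

We show that (1.2) survives, through a different mechanism. The small oscillation that remains when the well disappears changes the *time* of the jump. The large oscillation after the jump retains this time shift while it decays, and delivers it to the next jump as a phase shift.

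Let $V$ be real analytic. A point $(x_c,s_c)$ is a *fold* if, with $y=\sigma(x-x_c)$ and a suitable sign $\sigma$,
$$-\partial_yV=ay^2+b(s-s_c)+O\big(|y|^3+|y||s-s_c|+|s-s_c|^2\big),\qquad a,b>0. \tag{1.3}$$
We consider a *leg* of length $L$, defined by three conditions.

1. There is a fold at $s=0$. Put $U(y,s)=V(x_c+\sigma y,s)-V(x_c,s)$.
2. $U(\cdot,0)$ is negative on an interval $(0,y_R)$ and has a simple zero at $y_R$. Its only critical point in this interval is a nondegenerate minimum $y_1$.
3. This minimum continues as a nondegenerate minimum $X(s)$ of $V$ for $0\le s<L$. It ends at $s=L$ in a second fold, with constants $a_L,b_L$.

We write $T=L/\Omega$, $\omega(s)=V_{xx}(X(s),s)^{1/2}$, $p_0(y)=(-2U(y,0))^{1/2}$ and
$$\omega_0=\omega(0),\qquad \bar\omega=\frac1L\int_0^L\omega\,ds,\qquad I_0=\frac1\pi\int_0^{y_R}p_0\,dy. \tag{1.4}$$
Thus $I_0$ is the action of the cusp-shaped separatrix at $s=0$.

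Near a fold, the scaling
$$y=\lambda\xi,\quad t-s_c/\Omega=\ell\tau,\qquad \ell=\Big(\frac6{ab\Omega}\Big)^{1/5},\quad \lambda=\frac6{a\ell^2} \tag{1.5}$$
leads to the first Painlevé equation $\xi''=6\xi^2+\tau$. Its real tritronquée solution $Y$ satisfies $Y=-(-\tau/6)^{1/2}+O(\tau^{-2})$ at infinity in a sector about the negative axis. It has no pole on $(-\infty,0]$, and its first real pole is $\tau_*\approx2.384$ [2].

Let $\Psi$ and $\psi$ be the solutions of $f''=12Yf$ with
$$\Psi\sim\varpi^{-1/2}\exp\Big(i\int_0^\tau\varpi\Big)\quad(\tau\to-\infty),\qquad \psi\sim(\tau-\tau_*)^4\quad(\tau\to\tau_*),$$
where $\varpi=(-24\tau)^{1/4}$. The universal constant is
$$\gamma=-\tfrac1{14}(\Psi\psi'-\Psi'\psi). \tag{1.6}$$
It is nonzero, because $\psi$ is real and $\operatorname{Re}\Psi$, $\operatorname{Im}\Psi$ are independent. At the instant of a fold we use affine coordinates $c,w\in\mathbb C$ on the phase plane, defined by
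$$(\xi,\xi')=(Y,Y')(0)+\operatorname{Re}\big[c\,(\Psi,\Psi')(0)\big],\qquad w=\ell\gamma c. \tag{1.7}$$

**Theorem 1.** *Fix $0<\kappa<1/10$ and let $\Omega\to0$ with*
$$(\tfrac12+\kappa)\log(1/\Omega)\le rT\le\kappa^{-1}\log(1/\Omega). \tag{1.8}$$
*On the disc $D=\{|w|\le\Omega^{-1/5+\kappa/2}\}$, the flow map from the first fold to the second is*
$$P(w)=w_*+Be^{i\Theta(w,T)},\qquad B=|\gamma|\sqrt{2I_0}\,\Big(\frac{a_L}6\Big)^{3/10}(b_L\Omega)^{-7/10}e^{-rT}, \tag{1.9}$$
*where $w_*$ is independent of $w$. The following tend to zero uniformly, with derivatives taken in $(\operatorname{Re}w,\operatorname{Im}w,T)$ at fixed $r$:*

- *$w_*$ and each of its derivatives;*
- *$\operatorname{Im}\Theta$;*
- *each derivative of positive order of $\Theta-\bar\omega T-\omega_0\operatorname{Re}w$.*

Call the leg *symmetric* if $V(-x,s+\pi)=V(x,s)$, $L=\pi$, and the second fold is the mirror image of the first. Then $P$ is the half-period map followed by reflection, and $P^2$ is the period map. Put
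$$u=\omega_0w,\qquad \beta=\omega_0B,\qquad \alpha=\operatorname{Re}\Theta(0,T).$$
An SRB measure is an invariant probability with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**Theorem 2.** *For a symmetric leg, with (1.8), $\beta$ bounded and $\Omega$ small, the following hold.*

*(a) $P$ maps $D$ into an $o(1)$-neighbourhood of the circle $|u|=\beta$. On bounded sets it is*
$$u\mapsto\beta e^{i(\alpha+\operatorname{Re}u)}+o(1) \tag{1.10}$$
*in every $C^k$ norm in $(u,T)$, and $\partial_T\alpha=\bar\omega+o(1)$. For $u=\beta e^{i\varphi}$ the limit is (1.2).*

*(b) If $\beta\le\beta_0<1$, one fixed point attracts all of $D$.*

*(c) Fix $\beta_0>1$. For each sufficiently small $r$, let $T_r$ be the larger root of $\beta=\beta_0$. The window $[T_r,T_r+3\pi/\bar\omega]$ contains an interval of $T$ on which $P$ has at least three fixed points.*

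*(d) If $\beta_0=2\pi m$ with an integer $m\ge20$, this window contains a positive-measure set of $T$ for which $P$ has a unique ergodic SRB measure in $D$. Lebesgue almost every point of $D$ is generic for it.*

*For the double-well Duffing equation*
$$\ddot x+2r\dot x-x+x^3=A\sin\Omega t,\qquad A>2/(3\sqrt3), \tag{1.11}$$
*the hypotheses hold, (b) and (d) are true with the whole plane in place of $D$, and*
$$\beta=K_A\,\Omega^{-7/10}e^{-\pi r/\Omega},\qquad K_A=2^{19/20}\,3^{-2/5}\,|\gamma|\,(A^2-\tfrac4{27})^{-7/20}. \tag{1.12}$$

From [1] we take the plan of alternating adiabatic motion with kicks, measured from a nonoscillating reference solution. Haberman [3] found the Painlevé description of the jump. Diminnie and Haberman [4] matched it formally to a sequence of nearly homoclinic loops for one frictionless passage; see [5] for related asymptotics. Berglund and Kunz [6] obtained a different one-dimensional map for a slowly modulated pitchfork at fixed friction.

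For the double well, Holmes [7] obtained horseshoes under weak forcing. Wang and Ott [8] obtained SRB measures near weakly forced dissipative homoclinic loops, which a linearly damped potential system does not possess. Part (d) rests on the theory of Wang and Young [9], which was applied to relaxation oscillators in [10]. We know of no earlier derivation of (1.9), even a formal one.

Section 2 treats the motion inside the well and Section 3 the loops just after the jump. Section 4 treats the neighbourhood of a fold. Section 5 assembles the map, and Section 6 draws the dynamical consequences, including those for cycles without symmetry.

## 2. Adiabatic motion in the well

Throughout, (1.8) is assumed. With $\mu=r/\Omega$ it gives
$$\mu\asymp\log(1/\Omega),\qquad \Omega/r\to0,\qquad r^2T\to0. \tag{2.1}$$

Derivatives will come from Cauchy's inequalities. We therefore compare a real solution, marked by $\circ$, with complex neighbours for which $|T-T^\circ|\le1$. For these, $\Omega-\Omega^\circ=O(\Omega^2)$ and $r$ is unchanged.

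A coordinate $z=z_1+iz_2$ is continued by letting $z_1,z_2$ be complex. Then $z^\pm=z_1\pm iz_2$, $|z|=\max|z^\pm|$, and $\operatorname{Re}z$ means $z_1$. We write formulae for $z^+$; those for $z^-$ have conjugate coefficients. In estimates, $\Omega,\mu,\ell,\lambda$ stand for their moduli.

Let $\mathcal W$ be the open set of points $(x,\dot x,s)$ consisting of the equilibria $X(s)$ and the closed orbits of the frozen, frictionless system that enclose $X(s)$ and no other equilibrium. Let $I,\varphi$ be action and angle, with $\varphi=0$ at the right turning point. Let $\nu(I,s)$ be the frequency, so that $\nu(0,s)=\omega(s)$.

The coordinate $\sqrt{2I}e^{i\varphi}$ is analytic on $\mathcal W$, including the centre. To see this, write $V-V(X)=q^2/2$ and $q-i\dot x=Re^{i\vartheta}$. Then $dt=x_q\,d\vartheta$, and termwise integration expresses $I/R^2$ and $\varphi-\vartheta$ as convergent power series in $(q,\dot x)$.

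In this coordinate, (1.1) is the rotation $\nu\partial_\varphi$ plus an analytic perturbation linear in $(r,\Omega)$. We perform $n$ steps of single-frequency averaging [11]. Each step requires a solution of $[\nu\partial_\varphi,W]=Z$ for a field $Z$ of zero mean under rotations. It is $W=W_1+f\partial_\varphi$, where $W_1$ and $f$ have zero mean and
$$[\partial_\varphi,W_1]=Z/\nu,\qquad \partial_\varphi f=(W_1\nu)/\nu .$$
Both equations are solved by integrating over rotations, so $W$ is analytic at the centre too.

The first-order mean of $\dot I$ is $-2rI$. Indeed $\langle\dot x^2\rangle=\nu I$, and the term proportional to $\Omega$ is Hamiltonian. On a complex neighbourhood of any compact part of $\mathcal W$ we thus obtain a coordinate
$$z=\sqrt{2I}e^{i\varphi}+O(r)=\omega^{1/2}(x-X)-i\omega^{-1/2}\dot x+O(|z|^2+r) \tag{2.2}$$
in which, with $J=z^+z^-/2$,
$$\dot z=z\,[\,i\hat\nu(J,s)-r+k(J,s)\,]+O(r^{n+1}). \tag{2.3}$$
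Here $\hat\nu-\nu$ and $k$ are polynomials in $(r,\Omega)$ with analytic coefficients, beginning at degrees one and two respectively. We fix $n>1/\kappa$, so that $r^n=o(e^{-rT})$.

**Lemma 1.** *Fix $0\le s_i<s_f<L$ and put $t_f=s_f/\Omega$. Let a real solution start in a fixed compact subset of $\mathcal W$, with action $I_i$, at a time $t_i^\circ$ such that $\Omega^\circ t_i^\circ\to s_i$. Then*
$$|z^\circ(t_f^\circ)|=\big(\sqrt{2I_i}+o(1)\big)e^{-r(t_f^\circ-t_i^\circ)}. \tag{2.4}$$
*Suppose also that $t_i^\circ=O(1/r)$ and that $I_i$ is bounded away from zero. Let a complex neighbour start at distance $O(\Omega)$ from the same phase point, at a time $t_i=t_i^\circ+O(1)$. Then*
$$\frac{z(t_f)}{z^\circ(t_f^\circ)}=\exp\Big\{i\Big(\frac1\Omega-\frac1{\Omega^\circ}\Big)\int_0^{s_f}\omega\,ds-i\omega_0(t_i-t_i^\circ)+o(1)\Big\}. \tag{2.5}$$

*Proof.* Follow both solutions for the same real elapsed time $t'\le t_f^\circ-t_i^\circ$. By (2.3),
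$$\dot J=2J(-r+k)+O(r^{n+1}). \tag{2.6}$$
The real solution reaches any fixed small action in a time $O(1/r)$, during which $s$ changes by $o(1)$. It therefore stays in a compact part of $\mathcal W$.

As long as $\operatorname{Im}\int\hat\nu$ is bounded, variation of constants gives
$$z(t_i+t')=z(t_i)\exp\Big\{-rt'+i\int_0^{t'}\hat\nu+O(r^2T)\Big\}+O(r^n). \tag{2.7}$$
This proves (2.4).

At equal $t'$ we have $s-s^\circ=O(\Omega)$. Subtracting the two equations (2.6) gives $|J-J^\circ|\le C(\Omega e^{-rt'}+r^2)$. Hence
$$\hat\nu-\hat\nu^\circ=\omega(s)-\omega(s^\circ)+O(\Omega e^{-rt'}+r^2). \tag{2.8}$$
By (2.1), the last term has integral $o(1)$. The phases therefore differ by $O(\Omega t')+o(1)$, which is bounded. Now (2.7) gives $|z-z^\circ|\le C\Omega t'e^{-rt'}+o(1)=o(1)$. By continuation, the neighbour never leaves the domain of (2.3).

A last step of bounded complex length, at amplitude $o(1)$, takes the neighbour to $t_f$. The total phase difference is
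$$\int_{t_i}^{t_f}\omega(\Omega t)\,dt-\int_{t_i^\circ}^{t_f^\circ}\omega(\Omega^\circ t)\,dt+o(1).$$
Since $\Omega t_i\to0$ and $(\Omega-\Omega^\circ)t_i^2\to0$, this is the phase in (2.5). ∎

## 3. The jump as kick mechanism

Just after the jump the orbit runs close to the cusp separatrix, where the period diverges and Section 2 does not apply. We show that these loops transmit a time shift unchanged, to leading order.

Define the energy deficit $h=-\dot y^2/2-U(y,s)$. It satisfies
$$\dot h=2r\dot y^2-\Omega U_s. \tag{3.1}$$
Since $U(0,s)=0$, both $U_s$ and $U_{ss}$ are $O(y)$. Also $p_0\asymp y^{3/2}$ on $(0,y_1]$. Put
$$G(y)=2rp_0(y)-\Omega\,\frac{U_s(y,0)}{p_0(y)},\qquad \delta=\frac{|h|}{y^3}+\frac{|s|}{y^2}.$$
While $0<y\le y_1$ and $\delta$ is below a small fixed constant, $\dot y=\pm p_0(1+O(\delta))$. We can then use real $y$ as the independent variable, with $h$ and $t$ complex:
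$$\pm\frac{dh}{dy}=G+O\big(\delta\,(ry^{3/2}+\Omega y^{-1/2})\big),\qquad \frac{dt}{dy}=O(y^{-3/2}). \tag{3.2}$$
Let $k_1=\int_0^{y_1}p_0\,dy$. By (2.1),
$$\int_0^{y_1}G\,dy=(2k_1+o(1))r,\qquad \mathcal G:=2\int_0^{y_R}G\,dy=(4\pi I_0+o(1))r. \tag{3.3}$$
Let $\Sigma$ be the section $y=y_1$, crossed outwards, with coordinates $(h,s)$.

**Lemma 2.** *There are $\eta,\bar h>0$ such that, for $k_1r\le H\le\bar h$, the return map to $\Sigma$ is holomorphic on*
$$|h-H|\le\eta H,\qquad |s|\le\eta H^{2/3},\qquad |\Omega-\Omega^\circ|\le\Omega^\circ/2.$$
*It increases $h$ by $\mathcal G+O(rH^{1/6})$, and the return time is $O(H^{-1/6})$.*

*Proof.* The arc from $y_1$ around the far turning point and back to $y_1$ takes bounded time. It is a regular perturbation of the separatrix, and contributes $2\int_{y_1}^{y_R}G\,dy+O(rH^{2/3})$ to $h$.

Next follow (3.2) inwards to $y_2=MH^{1/3}$. While $\delta$ is small, $h$ changes by $O(r)=O(H)$, $t$ by $O(H^{-1/6})$, and $s$ by $O(\Omega H^{-1/6})=o(H^{2/3})$. Thus
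$$\delta\le CH^{2/3}y^{-2}\le CM^{-2},$$
with $C$ independent of $M\ge1$. For a large fixed $M$ the solution therefore reaches $y_2$. The integrated error in (3.2) and the omitted integral $\int_0^{y_2}G\,dy$ are both $O(rH^{1/6})$.

For the inner turn put $y=H^{1/3}q$ and measure time in units of $H^{-1/6}$. The equation becomes
$$q''=aq^2+O(\eta+H^{1/3})+o(1).$$
The solution enters at $q=M$. By (3.3), its scaled deficit $h/H$ is within $\eta+O(H^{1/6})+o(1)$ of a fixed compact interval in $[1,\infty)$. The corresponding real solutions of $q''=aq^2$ return transversally to $q=M$ in bounded time. For small $\eta$ and $\bar h$, the perturbed solutions do so too, holomorphically in the data. By (3.1), the turn changes $h$ by $O(rH^{5/6}+\Omega H^{1/6})$.

The outward arc from $y_2$ to $y_1$ is estimated like the inward arc. Adding the four contributions proves the lemma. ∎

Write $(h_j,t_j)$ for the successive crossings of $\Sigma$, and $s_j=\Omega t_j$.

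**Lemma 3.** *Suppose that a real solution and a complex neighbour satisfy*
$$h_1^\circ=(2k_1+o(1))r,\quad t_1^\circ=O(\Omega^{-1/5}),\quad h_1-h_1^\circ=O(\Omega^{6/5}),\quad t_1-t_1^\circ=O(1).$$
*Fix $0<h_*<\bar h$, and let $N$ be the first index with $h_N^\circ\ge h_*$. Then $h_N^\circ\to h_*$ and*
$$r|t_N^\circ|\le Ch_*^{5/6}+o(1),\qquad h_N-h_N^\circ=O(\Omega),\qquad t_N-t_N^\circ=t_1-t_1^\circ+o(1), \tag{3.4}$$
*with $C$ independent of $h_*$.*

*Proof.* Put $H_j=h_j^\circ$. Lemma 2 gives inductively
$$H_j\asymp jr,\qquad |t_j^\circ|\le C(\Omega^{-1/5}+H_j^{5/6}/r).$$
These bounds imply $s_j^\circ=o(H_j^{2/3})$, so the induction continues up to $N$. This proves the claims about the real solution.

Let $A_j=|h_j-h_j^\circ|$ and $\Delta_j=t_j-t_j^\circ$. Assume inductively that $A_j\le\eta H_j/2$ and $|\Delta_j-\Delta_1|\le1$. Then $s_j-s_j^\circ=O(\Omega)$. Cauchy's inequalities on the polydisc of Lemma 2 give
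$$A_{j+1}\le A_j+CrH_j^{1/6}e_j,\qquad |\Delta_{j+1}-\Delta_j|\le CH_j^{-1/6}e_j,\qquad e_j=\frac{A_j}{H_j}+\frac{\Omega}{H_j^{2/3}}.$$
The effect of $\Omega-\Omega^\circ=O(\Omega^2)$ is absorbed in the second term of $e_j$.

Since $\sum rH_j^{-5/6}\le C$, the discrete Gronwall inequality gives $A_j\le C(\Omega^{6/5}+\Omega H_j^{1/2})$. Consequently
$$\sum_j|\Delta_{j+1}-\Delta_j|\le C\sum_j\big(\Omega^{6/5}H_j^{-7/6}+\Omega H_j^{-5/6}\big)\le C\Big(\frac{\Omega^{6/5}}{r^{7/6}}+\frac\Omega r\Big)=o(1).$$
This closes the induction and proves (3.4). ∎

## 4. The reference solution at a fold

### 4.1. Leaving the first fold

Near a pole $\tau_p$, solutions of the Painlevé equation have the convergent expansion
$$\xi=(\tau-\tau_p)^{-2}-\tfrac{\tau_p}{10}(\tau-\tau_p)^2-\tfrac16(\tau-\tau_p)^3+\varkappa(\tau-\tau_p)^4+\cdots,$$
which is analytic in the free parameters $(\tau_p,\varkappa)$. At $\xi=Y$ we have $\partial_\varkappa\xi=\psi$, and the Wronskian of $\partial_{\tau_p}\xi$ with $\psi$ equals $14$. The two parameters are therefore local coordinates on the space of solutions. For the data (1.7) with $c$ small, the pole $\tau_p(c)$ near $\tau_*$ is holomorphic in $c^\pm$. Taking the Wronskian of $\operatorname{Re}(c\Psi)$ with $\psi$ gives
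$$\tau_p(c)=\tau_*-\operatorname{Re}(\gamma c)+O(|c|^2). \tag{4.1}$$

**Lemma 4.** *Let $w^\circ\in D$ be a real point, and let $|w-w^\circ|\le1$, $|T-T^\circ|\le1$. The first crossing of $\Sigma$ is holomorphic in $(w^\pm,T)$ and satisfies the hypotheses of Lemma 3. Moreover,*
$$t_1-t_1^\circ=-\operatorname{Re}(w-w^\circ)+o(1). \tag{4.2}$$

*Proof.* We work on the larger domain $|c|\le c_0$, $|\Omega-\Omega^\circ|\le(\Omega^\circ)^{3/2}$, with $c_0$ small and fixed. On bounded sets in the variables (1.5), equation (1.1) differs from the Painlevé equation by $O(\Omega^{2/5})$.

For large fixed $M$, the solution thus reaches $y_2=M\lambda^\circ$ at
$$\tau=\tau_p(c)+O(M^{-1/2})+o(1).$$
The quantity $\xi'^2/2-2\xi^3-\tau\xi$ has derivative $-\xi$ along Painlevé solutions, so it is $O(\xi^{1/2})$ near the pole. Hence $|h|\le C\Omega y_2^{1/2}$ at $y_2$, with $C$ independent of $M$.

Continue with (3.2). While $\delta$ is small,
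$$|h|\le C(\Omega y^{1/2}+ry^{5/2}),\qquad |t-t(y_2)|\le C\ell M^{-1/2},\qquad |s|\le C\lambda^2.$$
Since $\Omega\asymp\lambda^{5/2}$, these bounds give
$$\delta\le C(\lambda^2y^{-2}+ry^{-1/2})\le CM^{-2}+o(1).$$
The solution therefore reaches $y_1$. Inserting this bound for $\delta$ in (3.2), with one fixed $M$, yields
$$h_1=\int_0^{y_1}G\,dy+O(\Omega^{6/5}).$$
This proves the claims about $h_1$.

Since $M$ can be arbitrarily large, $t_1/\ell\to\tau_p(c)$ uniformly on the larger domain. By Cauchy's inequalities, the $c$-derivatives of $t_1/\ell$ converge as well, and its $\Omega$-derivative is $O(\Omega^{-3/2})$. For the data in the lemma, $c^\circ=o(1)$, $c-c^\circ=O(1/\ell)$ and $\Omega-\Omega^\circ=O(\Omega^2)$. Now (4.2) follows from (4.1) and $w=\ell\gamma c$. ∎

### 4.2. Arriving at the second fold

In this subsection the second fold is moved to $s=t=0$. We use its coordinate $y$, also for $X$, and drop the subscript $L$.

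Put $\epsilon=\kappa/4$ and $\rho=\Omega^{\kappa/2}$. By (1.8), we can fix $\bar s>0$ so small that
$$\mu^2e^{2\mu\bar s}\le\Omega^{-\epsilon}. \tag{4.3}$$
Let
$$\Lambda=\lambda\ell^{-1/2}\asymp\Omega^{1/2},\qquad \theta=\frac1\Omega\int_0^s\omega\,ds' .$$
For real $s\in[-\bar s,0)$ we have $|\theta|\asymp|s|^{5/4}/\Omega$, and $\operatorname{Im}\theta$ is bounded. At $s=-\bar s$ we rescale the coordinate (2.2) to
$$\zeta=\sigma\Lambda^{-1}e^{-\mu\bar s-i\theta(-\bar s)}z. \tag{4.4}$$

**Lemma 5.** *For $|\zeta|\le\rho$, the coordinate $c$ at the fold is a holomorphic function $\mathcal C$ of $(\zeta^\pm,T)$, and*
$$\mathcal C(\zeta)=\zeta+O(|\zeta|^2+\Omega^{1/3}). \tag{4.5}$$
*In particular, $\mathcal C(\zeta)=\mathcal C(0)+\zeta+o(|\zeta|)$ uniformly for $|\zeta|\le\rho/2$.*

*Proof.* Substitute $y=X+\Lambda\omega^{-1/2}e^{-rt}v(\theta)$. For $|\theta|\ge1$ and bounded $v$, equation (1.1) becomes
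$$v''+v=g_0+g_1v+g_2v^2+g_3(\theta,v), \tag{4.6}$$
where
$$g_0=-\frac{e^{rt}(\ddot X+2r\dot X)}{\Lambda\omega^{3/2}},\qquad g_1=\frac{r^2}{\omega^2}-\omega^{-3/2}\frac{d^2\omega^{-1/2}}{dt^2},$$
$$g_2=-\tfrac12V_{yyy}(X,s)\,\Lambda\omega^{-5/2}e^{-rt},\qquad g_3=O(\Lambda^2\omega^{-3}e^{2\mu|s|}|v|^3).$$
The same substitution in the Painlevé equation, with $r=0$, gives $\bar g_3=0$ and $\bar g_j=\text{const}\cdot(-\theta)^{-m_j}$, where $(m_0,m_1,m_2)=(\frac32,2,\frac12)$.

By (1.3), $X/|s|^{1/2}$ and $\omega/|s|^{1/4}$ are analytic in $|s|^{1/2}$, and their values at zero are those of the Painlevé problem. The relative corrections due to friction are $O\big((\mu|s|+\mu^2s^2)e^{\mu|s|}\big)$. Put
$$S=\Omega^{-\epsilon}(\Omega|\theta|)^{2/5}\le C|\theta|^\epsilon .$$
Using (4.3), we obtain
$$|g_j-\bar g_j|\le CS|\theta|^{-m_j},\qquad |g_3|\le CS|\theta|^{-1}|v|^3,\qquad |g_2|+|\theta g_2'|\le C|\theta|^{-1/2+\epsilon}.$$

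The solution $Y$ corresponds to a function $\bar v$ with $\bar v,\bar v'=O(|\theta|^{-3/2})$. The difference $d=v-\bar v$ satisfies
$$d''+d=Qd+g_2d^2+F,\qquad Q=\bar g_1+2\bar g_2\bar v=O(\theta^{-2}),$$
where $|F|\le CS(|\theta|^{-3/2}+|\theta|^{-1}|d|^3)$. Since $|\theta|\le C/\Omega$,
$$\int|F|\,|d\theta|\le C\big(\Omega^{2/5-\epsilon}+\Omega^{-\epsilon}\sup|d|^3\big). \tag{4.7}$$

Because $Q$ is integrable, $d''+d=Qd$ has solutions $E^\pm$ with
$$(E^\pm,{E^\pm}')=e^{\pm i\theta}(1,\pm i)+O(1/\theta).$$
The function $\Psi$ is $\varpi^{-1/2}E^+$. Varying the constants in $d=(c^+E^++c^-E^-)/2$ gives
$${c^\pm}'=\mp iE^\mp(g_2d^2+F).$$
By (2.2) and (4.4), the initial value is
$$c_{\rm in}=\zeta+O(|\zeta||z|+r/\Lambda)=\zeta+O(\Omega^{1/3}).$$

Let $m$ be the supremum of $|c|$ up to the current point, and suppose $m\le2\rho$. Replacing $E^\pm$ by $e^{\pm i\theta}$ in the quadratic term costs $O(m^2)$ after integration. Each remaining quadratic term is a product of $g_2$, two factors $c^\pm$, and $e^{ij\theta}$ with $j$ odd. It can therefore be integrated by parts. With (4.7) and $\int|g_2|^2|d\theta|\le C\Omega^{-2\epsilon}$, this gives
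$$|c-c_{\rm in}|\le C\Big(m^2+m\int|g_2||c'|+\int|F|\Big)\le C\big(m^2+\Omega^{-2\epsilon}m^3+\Omega^{2/5-\epsilon}\big).$$
Here $\Omega^{-2\epsilon}m\le2$, so the right side is $O(m^2+\Omega^{1/3})$. It follows that $m\le\frac32|\zeta|+C\Omega^{1/3}<2\rho$. By continuation, the estimate in (4.5) holds at $|\theta|=1$.

The remaining interval up to $\tau=0$ is bounded and contains no pole of $Y$. On it the equation is an $O(\Omega^{2/5})$ perturbation of the Painlevé equation, so linearization about $Y$ preserves the estimate. This proves (4.5). Finally, Cauchy's inequalities give $D\mathcal C=\mathrm{Id}+O(\rho+\Omega^{1/3}/\rho)$ for $|\zeta|\le\rho/2$. ∎

## 5. Determination of the map and its parameters

*Proof of Theorem 1.* Take a real point $w^\circ\in D$ and its complex neighbours $|w-w^\circ|\le1$, $|T-T^\circ|\le1$. Apply Lemma 4 and then Lemma 3. Next apply Lemma 1 with $t_i=t_N$ and $s_f=L-\bar s$. Each step is holomorphic and agrees with the flow on real data.

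We first find the amplitude. Let $I(h_*)$ be the action of the frozen orbit with deficit $h_*$ at $s=0$. By (2.4),
$$e^{rt_f^\circ}|z^\circ(t_f^\circ)|=\big(\sqrt{2I(h_*)}+o(1)\big)e^{rt_N^\circ}.$$
The left side does not depend on $h_*$. Let $\Omega\to0$ and then $h_*\to0$, using (3.4) and $I(h_*)\to I_0$. This shows that the left side tends to $\sqrt{2I_0}$. By (4.4) and (1.8),
$$|\zeta^\circ|=\Lambda_L^{-1}\sqrt{2I_0}\,e^{-rT^\circ}(1+o(1))=O(\Omega^\kappa). \tag{5.1}$$

For the phase, keep $h_*$ fixed. Equations (4.2), (3.4), (2.5) and (4.4) combine to give
$$\zeta=\zeta^\circ\exp\big\{i\bar\omega(T-T^\circ)+i\omega_0\operatorname{Re}(w-w^\circ)+o(1)\big\}. \tag{5.2}$$
The factor $e^{-i\theta(-\bar s)}$ in (4.4) has supplied the part of $\int_0^L\omega\,ds$ beyond $s_f$.

By (5.1) and (5.2), $|\zeta|\le\rho/2$, so Lemma 5 applies. Put $w_*=\ell_L\gamma\,\mathcal C(0)$. This is holomorphic in $T$ and is $O(\Omega^{2/15})$. We get
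$$P(w)-w_*=\ell_L\gamma\,\zeta\,(1+o(1)).$$
Since $\ell_L/\Lambda_L=(a_L/6)^{3/10}(b_L\Omega)^{-7/10}$, the modulus on real data is $B(1+o(1))$. Hence (1.9) defines $\Theta$, with $\operatorname{Im}\Theta\to0$.

By (5.2), $\Theta-\bar\omega T-\omega_0\operatorname{Re}w$ varies by $o(1)$ on the unit polydisc about each real point. Cauchy's inequalities give the statements about derivatives. ∎

*Proof of Theorem 2(a)–(c).* Part (a) follows by integrating $D\Theta$ from $w=0$. For (b), Theorem 1 gives $\|DP\|\le\beta(1+o(1))$ on the convex set $D$, and $P(D)\subset D$. Thus $P$ is a contraction.

In (c) we have $rT_r=\frac7{10}\log T_r+O(1)$, so (1.8) holds. Across the window, $\beta\to\beta_0$ and $\alpha$ increases by $3\pi+o(1)$. Choose $T$ with $\alpha\equiv-\pi/2\pmod{2\pi}$. The imaginary part of the fixed-point equation for (1.10) determines $\operatorname{Im}u$ as a continuous function of $u_1=\operatorname{Re}u$, by contraction. The real part becomes
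$$u_1=\beta_0\sin u_1+o(1).$$
Since $\beta_0>1$, the difference of the two sides changes sign at least three times. The sign changes persist for nearby $T$. ∎

For (1.11), put $f_c=2/(3\sqrt3)$ and write the force as $A\sin(s+s_0)$, where $s_0=\arcsin(f_c/A)$. The first fold is at $x_c=-1/\sqrt3$, and
$$U(y,0)=\frac{y^4}4-\frac{y^3}{\sqrt3},\qquad a=\sqrt3,\quad b=\sqrt{A^2-\tfrac4{27}},\quad y_1=\omega_0=\sqrt3,\quad y_R=\frac4{\sqrt3}.$$
The right-hand minimum persists until the force equals $-f_c$, which happens at $s=\pi$. So we have a symmetric leg. Its action is
$$I_0=\frac1{\pi\sqrt2}\int_0^{y_R}y^{3/2}(y_R-y)^{1/2}dy=\frac{y_R^3}{16\sqrt2}=\Big(\frac23\Big)^{3/2}.$$
Substitution in (1.9) gives (1.12).

## 6. Dynamical consequences

### 6.1. Strange attractors

We use the following special case of the Wang–Young theorems [9], as formulated in [8, Section 3.2].

Let $F_{\alpha,r}$ be smooth embeddings of an annulus into itself. Suppose that, as $r\to0$, they converge in $C^3$, jointly with the parameter $\alpha$, to $(q,\varphi)\mapsto(0,F_\alpha(q,\varphi))$. Put $f=F_{\alpha_*}(0,\cdot)$ for some interior parameter $\alpha_*$. Assume that there are a number $K_0>10$ and a neighbourhood $\mathcal N$ of fixed radius about the critical set of $f$ such that:

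- **(W1)** $|f'|\ge K_0$ outside $\mathcal N$, $f''\ne0$ in $\mathcal N$, and the orbits of the critical values avoid $\mathcal N$.
- **(W2)** Each noncritical $\varphi\in\mathcal N$ has a $p\ge1$ with $f^j(\varphi)\notin\mathcal N$ for $0<j<p$ and $|(f^p)'(\varphi)|\ge K_0^{p/3}$.
- **(W3)** At $\alpha_*$, the $\alpha$-derivative of each critical value differs from that of its continuation with fixed itinerary.
- **(W4)** $\partial_qF_\alpha\ne0$ at the critical points on $q=0$.
- **(W5)** The ratio of the Jacobians of $F_{\alpha,r}$ at any two points is uniformly bounded.

Then for each small $r$ there is a positive-measure set of $\alpha$ for which $F_{\alpha,r}$ has a unique ergodic SRB measure, and almost every point of the annulus is generic for it.

*Proof of Theorem 2(d).* Write $u=\beta_0(1+q)e^{i\varphi}$ with $|q|\le\frac12$. By part (a), $P$ maps $D$ into this annulus. We may also use $\alpha$ in place of $T$ as the parameter, on a fixed interval about $\alpha_*=\pi/2$ modulo $2\pi$. The limit map is
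$$F_\alpha=\alpha+\beta_0(1+q)\cos\varphi .$$
Its critical points are $0$ and $\pi$, and (W4) holds there. The Jacobian of $P$ in the affine coordinate $u$ is the constant $e^{-2rT}$, which gives (W5).

Since $\beta_0=2\pi m$, both critical values of $f$ equal the repelling fixed point $\pi/2$. The critical values move with speed $1$ in $\alpha$, and the fixed point with speed $1/(1+\beta_0)$. This is (W3). Taking $K_0=11$ and $\mathcal N=\{|f'|<11\}$ gives (W1).

For (W2), let $\varphi\in\mathcal N$ be at distance $d>0$ from a critical point. Write $f^j(\varphi)\equiv\pi/2+v_j$. Then
$$|v_1|=\beta_0(1-\cos d)\le\beta_0\sin^2d<121/\beta_0<1,\qquad v_{j+1}=-\beta_0\sin v_j .$$
Let $n$ be the first index with $|v_n|>1/\beta_0$. For $j\le n$ we have $|v_j|\le1$, so $|f'|\ge\beta_0/2$ at these iterates. Also $1/\beta_0<|v_n|\le\beta_0^n\sin^2d$. Hence
$$|(f^{n+1})'(\varphi)|\ge\beta_0\sin d\,(\beta_0/2)^n\ge(\sqrt{\beta_0}/2)^{n+1}>11^{(n+1)/3}.$$
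So (W2) holds with $p=n+1$. ∎

### 6.2. Global attraction for the double well

It remains to show that every orbit of (1.11) enters $D$. The function $\mathcal L=\frac12\dot x^2+V+rx\dot x+r^2x^2$ satisfies $\mathcal L\ge\frac14\dot x^2+V$. For $\Omega\le r\le1$,
$$\dot{\mathcal L}=-r(\dot x^2+xV_x)+\Omega V_s\le-r(\mathcal L-C).$$
Every solution therefore eventually stays in a compact set that is independent of $r$ and $\Omega$.

For $0<s<\pi-2s_0$ the force exceeds $f_c$. The potential then has a single critical point, and $\mathcal W$ contains the whole phase plane. Fix $s_i$ in this interval so small that $e^{\mu s_i}\le\Omega^{-\kappa/4}$. Applying (2.4) from $s_i$, in a sufficiently late period, gives
$$|\zeta|\le C\Omega^{-1/2}e^{-rT}e^{\mu s_i}\le C\Omega^{3\kappa/4}.$$
By Lemma 5, $|w|\le C\Omega^{-1/5+3\kappa/4}$ at the next fold, so $w\in D$. Since $P$ is a diffeomorphism of the plane, preimages of null sets are null. Parts (b) and (d) therefore extend to the plane, and Theorem 2 is proved. ∎

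### 6.3. Cycles without symmetry

Suppose that one period consists of two legs with $L_1+L_2=2\pi$. If $L_1=L_2$ and $B_1,B_2$ are bounded, Theorem 1 gives a composition of two maps of the form (1.10). Unequal legs lead back to a single cosine map.

**Theorem 3.** *Let $L_1>L_2>5\pi/7$, and let $\beta=\omega_{0,1}\omega_{0,2}B_1B_2$ stay in a compact subset of $(0,\infty)$. For small fixed $\kappa$, the period map sends $D$ into a disc of bounded radius. On that disc, in affine coordinates $(\varphi,v)$, it is*
$$(\varphi,v)\mapsto(\alpha-\beta\sin\chi\cos\varphi,\ \beta\cos\chi\cos\varphi)+o(1)$$
*in every $C^k$ norm in $(\varphi,v)$. The real phases $\alpha,\chi$ depend only on $r$ and $\Omega$.*

*Proof.* The condition on $\beta$ gives $rT_j=\frac{7L_j}{10\pi}\log(1/\Omega)+O(1)$. So both legs satisfy (1.8) for small $\kappa$, and $B_1\to0$.

Put $\hat w=P_2(w_{*,1})$, $\alpha=\operatorname{Re}\Theta_1(\hat w)$ and $\chi=\operatorname{Re}\Theta_2(w_{*,1})$. Here $|\hat w|=O(B_2)$ is much smaller than the radius of $D$. Expand $P_2$ about $w_{*,1}$. Its derivatives are $O(B_2)$, so $P_2P_1(D)$ lies at bounded distance from $\hat w$, and the nonlinear terms are $O(B_2B_1^2)=o(1)$ in $C^k$. The linear term gives, for bounded $w$,
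$$P_2P_1(\hat w+w)=\hat w+i\omega_{0,2}B_1B_2\,e^{i\chi}\cos(\alpha+\omega_{0,1}\operatorname{Re}w)+o(1).$$
Now take $\varphi+iv=\alpha+\omega_{0,1}w$. ∎

## 7. Summary and conclusions

The cosine circle map of [1] is the limit of the Poincaré map for oscillators that switch wells through generic folds, under conditions 1–3. For a symmetric cycle its parameters satisfy
$$\beta=|\gamma|\,\omega_0\sqrt{2I_0}\,\Big(\frac a6\Big)^{3/10}(b\Omega)^{-7/10}e^{-\pi r/\Omega},\qquad \frac{\partial\alpha}{\partial T}\to\bar\omega .$$
The tongues therefore repeat with spacing $2\pi/\bar\omega$ in $T$. The exponent $7/10$ is the sum of two parts. A factor $\Omega^{-1/2}$ expresses the remaining oscillation in Painlevé units, and a factor $\Omega^{-1/5}$ converts the displacement of the pole into real time.

For the double-well Duffing oscillator, the hysteresis cycle first loses its uniqueness along
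$$r=\frac\Omega\pi\Big(\frac7{10}\log\frac1\Omega+\log K_A+o(1)\Big),$$
in the sense of Theorem 2(b),(c) and within the range (1.8). Global strange attractors occur at a bounded distance below this curve in $r/\Omega$.

The results on $D$ also apply to the inductively shunted Josephson junction, for which $V_x=x-k\sin x-A\sin s$ with $k>1$. The local maxima and minima of $x-k\sin x$ have the values $2\pi j\pm f_c$, where $f_c=\sqrt{k^2-1}-\arccos(1/k)$. There is consequently a symmetric leg whenever $f_c<\pi$ and $f_c<A<2\pi+f_c$.

We have determined the height and spacing of the tongues, but not the offset of $\alpha$ modulo $2\pi$, and we have not evaluated $\gamma$ numerically. The theorems concern folds and do not re-derive the degenerate single-well case of [1]. Running states of the junction without inductive shunt, and separatrix loops that enclose several wells, violate condition 2 and need a separate analysis.
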